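\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Spectral Curves of Totally Positive Loops in All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
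We extend the maximality theorem of Kenyon, Okounkov and Sheffield from $SL_n$ to every simple group, in the following form: a totally nonnegative loop with nonconstant spectrum is loxodromic at every non-real value of the loop parameter. We first deduce that its generalized minors have only real zeros from Schur positivity in extremal weight modules, and then pass from minors to eigenvalues by potential theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Total positivity has been known to separate eigenvalues since the work of Gantmacher and Krein \cite{GK}, which Lusztig extended to all reductive groups \cite{Lu94}. For loops $g(z)$ in $SL_n$, the counterpart is the maximality theorem of Kenyon, Okounkov and Sheffield \cite{KOS}: positivity makes the spectral curve $\det(w-g(z))=0$ a Harnack curve. Positive loops and their integrable systems exist for every simple group \cite{FM,Wi}. However, the proof of maximality rests on planar dimer models, and as far as we know it has been open whether the theorem has an analog in types $B$, $D$, $E$, $F$ and $G$. In rough terms, our answer (Theorem \ref{thm:main}) is
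\begin{equation}\label{eq:informal}\tag{$\dagger$}
\parbox{\dimexpr\linewidth-4em}{\strut
In any simple group, a totally nonnegative loop with nonconstant spectrum is loxodromic away from the real axis.\strut}
\end{equation}
Three comments may help to orient the reader.

First, an element of a complex group is \emph{loxodromic} if its semisimple part is conjugate to a torus element on which no root has absolute value $1$. In $SL_n$ this means that the eigenvalues have distinct absolute values. Thus \eqref{eq:informal} forces the discriminant of the loop to have only real zeros. We also show that the amoeba map is injective over each half-plane, which is the analog of the characteristic property of Harnack curves.

Second, the usual route from positivity to eigenvalues is the Perron--Frobenius theorem, which does not apply when $z$ is complex. We show instead that every generalized minor $p(z)$ of the loop has its zeros on a half-line. This amounts to the Schur positivity of $p(z_1)\cdots p(z_m)$ for every $m$. That product is a matrix coefficient in a level-zero representation of the affine Lie algebra, and in this representation the Schur polynomials are canonical basis vectors.

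Finally, applying the statement about minors to all powers of the loop shows that the logarithms of the absolute values of its eigenvalues are harmonic in each half-plane. The gaps between them are then nonnegative harmonic functions, so they vanish everywhere or nowhere.

\subsection{Theorem statement}\label{sec:statement}
Let $G$ be a simply connected complex group with simple Lie algebra. Fix a maximal torus $T$ with Weyl group $W$, simple roots $\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$, and Chevalley generators $e_i,f_i$. These generate a split real Lie algebra $\fg=\fn^-\oplus\fa\oplus\fn^+$. Let $\theta$ be the highest root, choose root vectors $e_\theta,f_\theta\in\fg$ with $[e_\theta,f_\theta]=\theta^\vee$, and set
\[
e_0=zf_\theta,\qquad f_0=z^{-1}e_\theta,\qquad \widehat I=I\sqcup\{0\}.
\]
For $j\in\widehat I$ put $x_j(t)=\exp(te_j)$ and $y_j(t)=\exp(tf_j)$. A \emph{word} is a finite sequence of letters, each of which is some $x_j(t)$ or $y_j(t)$ with $t>0$, or an element of $T_{>0}=\exp\fa$. Products of words form a monoid
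\[
\cG\subset G(\CC[z,z^{-1}]).
\]
Let $\overline{\cG}$ be its closure in the space of holomorphic maps $\CC^*\to G$, for locally uniform convergence. We call the elements of $\overline{\cG}$ \emph{totally nonnegative loops}. A loop is \emph{isospectral} if the conjugacy class of the semisimple part $g(z)_s$ does not depend on $z$.

Let $V(\omega_i)$ be the fundamental representation, with highest weight vector $v_i$. Give it the symmetric bilinear form for which $(v_i,v_i)=1$ and $e_j$ is adjoint to $f_j$ for $j\in I$. The extremal vectors $v_\gamma$, for $\gamma\in W\omega_i$, are normalized by $v_{\omega_i}=v_i$ and $v_{s_j\gamma}=f_j^{\,n}v_\gamma/n!$ whenever $n=\langle\gamma,\alpha_j^\vee\rangle\geq0$. The \emph{generalized minors} \cite{FZ} are
\[
\Delta_{\gamma,\gamma'}(g)=(v_\gamma,gv_{\gamma'}),\qquad \Delta_i=\Delta_{\omega_i,\omega_i}.
\]
Let $\cP$ be the set of locally uniform limits on $\CC^*$ of Laurent polynomials
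\[
az^d(1+\beta_1z)\cdots(1+\beta_nz),\qquad a\geq0,\quad d\in\ZZ,\quad n\geq 0,\quad \beta_k>0.
\]

For $t\in T$ define $\log|t|\in\fa$ by $\chi(\log|t|)=\log|\chi(t)|$ for all characters $\chi$. The \emph{cameral curve} of a loop $g$ and its \emph{amoeba map} are
\[
\cC_g=\{(z,t)\in\CC^*\times T\mid t\text{ is conjugate to }g(z)_s\},\qquad \Log(z,t)=(\log|z|,\log|t|).
\]
Let $\mu_g(z)\in\fa$ be the dominant element in the $W$-orbit of $\log|t|$, where $(z,t)\in\cC_g$. The spectral radius of $g(z)$ on $V(\omega_i)$ is $\exp\omega_i(\mu_g(z))$. It is attained by a single, simple eigenvalue exactly when $\alpha_i(\mu_g(z))>0$, and $g(z)$ is loxodromic exactly when this holds for all $i$.

\begin{theorem}\label{thm:main}
There are signs $\epsilon_i\in\{\pm1\}$ for $i\in I$, opposite on adjacent nodes of the Dynkin diagram, with the following properties. Let $g\in\overline{\cG}$ and set $D_i=\{z\in\CC\mid\epsilon_iz\notin(-\infty,0]\}$.
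\begin{enumerate}[(a)]
\item For all $\gamma,\gamma'\in W\omega_i$, the function $z\mapsto\Delta_{\gamma,\gamma'}(g(\epsilon_iz))$ belongs to $\cP$.
\item The function $\omega_i(\mu_g)$ is harmonic on $D_i$.
\item If $g$ is not isospectral, then $\alpha_i(\mu_g)>0$ on $D_i$ for every $i$. In particular $g(z)$ is loxodromic for all $z\notin\RR$. Moreover $\Log$ is injective on the part of $\cC_g$ where $\operatorname{Im}z>0$.
\item If $g$ is the product of a word containing a letter $x_j(t)$ for every $j\in\widehat I$, then $g$ is not isospectral.
\end{enumerate}
\end{theorem}

The \emph{discriminant} is the regular class function on $G$ whose restriction to $T$ is $\prod_\alpha(1-\alpha)$, the product being over all roots.

\begin{corollary}\label{cor:disc}
For $g$ as in Theorem \ref{thm:main}(d), the discriminant of $g(z)$ is a nonzero Laurent polynomial with only real zeros. Likewise, the periodic Toda Lax matrix
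\[
L(z)=h+\sum_{j\in\widehat I}(a_je_j+b_jf_j),\qquad h\in\fa,\quad a_j>0,\quad b_j\geq0,
\]
is regular semisimple for all $z\notin\RR$.
\end{corollary}

\begin{remark}\label{rmk:ode}
The theorem applies to differential equations. Let $h(s)\in\fa$ and $a_j(s),b_j(s)\geq0$ be continuous on $[0,1]$, and solve
\[
\frac{dY}{ds}=\Big(h(s)+\sum_{j\in\widehat I}\big(a_j(s)e_j+b_j(s)f_j\big)\Big)Y,\qquad Y(0)=1.
\]
By the Lie--Trotter product formula, the monodromy $Y(1)$ belongs to $\overline{\cG}$. Part (a) then concerns eigenvalues of two-point boundary problems, and part (c) concerns Floquet multipliers.
\end{remark}

\begin{remark}
Maximality here refers to the properties in Theorem \ref{thm:main}(c). Outside type $A$ we make no claim about the number of real components of a spectral curve, and we do not prove a converse of the kind found in \cite{KO}.
\end{remark}

\subsection{Relationship to other work}
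For $G=SL_n$ a word determines a weighted bipartite graph on a torus, and its spectral curve is the spectral curve of the dimer model, up to signs \cite{GoK,FM}. In this case Theorem \ref{thm:main}(c) is essentially contained in \cite{KOS}. Type $C$ reduces to type $A$ by folding. The remaining types do not arise from type $A$ in this way, and we believe that the theorem is new for them. We know of no place where it was recorded as a formal conjecture.

Total positivity in the loop group of $GL_n$ was developed by Lam and Pylyavskyy \cite{LP} using periodic infinite matrices. In that description each matrix entry of a loop gives a Toeplitz submatrix, so part (a) for the vector representation follows directly from the theorem of Aissen, Schoenberg and Whitney \cite{ASW}. Matrix coefficients of level-zero representations were related to bases of cluster algebras by Rupel, Stella and Williams \cite{RSW}. For the single loop $\exp(\sum_je_j)$, the eigenvalues are described by Kostant's theory of cyclic elements \cite{Ko}. The alternating signs $\epsilon_i$ appear for that example in the work of Masoero, Raimondo and Valeri \cite{MRV}.

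Our proof combines several known ideas. The use of canonical bases in total positivity is due to Lusztig \cite{Lu94}. The structure of level-zero extremal weight modules was conjectured by Kashiwara \cite{Ka02} and proved by Beck and Nakajima \cite{Be,Na,BN}. Schur positivity as a criterion for real zeros goes back to Thoma \cite{Th}, and was used in combinatorics by Stanley \cite{St}. The link between zero-free regions and dominant eigenvalues is in the spirit of the Beraha--Kahane--Weiss theorem \cite{BKW} and of Sokal's treatment of it \cite{So}.

\subsection{Summary of the paper}
Section \ref{sec:background} collects the facts on extremal weight modules that we quote. Section \ref{sec:analysis} proves two general criteria, one for real zeros and one for harmonicity of a spectral radius; neither involves Lie theory. Section \ref{sec:proof} applies them to prove Theorem \ref{thm:main} and Corollary \ref{cor:disc}. Appendix \ref{sec:appendix} plays no role in the proof. It shows that for $SL_n$ our results give back the usual amoeba condition for Harnack curves.

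\section{Background: level-zero extremal weight modules}\label{sec:background}
Throughout this section $G$ is simply laced.

\subsection{The affine Lie algebra}
Let $\widehat\fg$ be the real affine Kac--Moody algebra with nodes $\widehat I$, Chevalley generators $E_j,F_j$, Weyl group $\widehat W$ and null root $\delta$. The assignment $E_j\mapsto e_j$, $F_j\mapsto f_j$ identifies its derived algebra modulo the center with $L\fg=\fg[z,z^{-1}]$. Under this identification the $E_j$ generate $\fn^+\oplus z\fg[z]$ \cite[Ch.~7]{Kac}. In particular $L\fg$ acts on every module of level zero.

The \emph{classical part} of a weight is its restriction to $\fa$. We write $\varpi_i$ for the level-zero fundamental weight with classical part $\omega_i$, and $E_j^{(n)}=E_j^n/n!$ and $F_j^{(n)}=F_j^n/n!$ for divided powers.

\subsection{Global bases}
For an integral weight $\lambda$ of level zero, Kashiwara \cite{Ka94} constructs an extremal weight module over the quantum affine algebra, together with a global basis $B(\lambda)$ of weight vectors. Specializing the integral form at $q=1$ gives an integrable $\widehat\fg$-module $M(\lambda)$ over $\RR$ with basis $B(\lambda)$. We write $v\geq0$ when $v\in M(\lambda)$ is a nonnegative combination of elements of $B(\lambda)$.

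\begin{theorem}[{\cite[\S8.2]{Ka94}, \cite[Thm 14.4.13]{Lu93}}]\label{thm:bases}
The basis $B(\lambda)$ contains vectors $u_w$ of weight $w\lambda$, for $w\in\widehat W$, with the following properties.
\begin{enumerate}[(a)]
\item Let $n=\langle w\lambda,\alpha_j^\vee\rangle$. If $n\geq0$ then $E_ju_w=0$ and $F_j^{(n)}u_w=u_{s_jw}$. If $n\leq0$ then $F_ju_w=0$ and $E_j^{(-n)}u_w=u_{s_jw}$.
\item Each canonical basis element of the subalgebra of $U(\widehat\fg)$ generated by the $E_j$ sends $u_w$ into $B(\lambda)\cup\{0\}$.
\item Each monomial in the $E_j$ is a nonnegative combination of canonical basis elements.
\end{enumerate}
\end{theorem}

We write $u$ for the generator $u_1$. Parts (b) and (c) together give
\begin{equation}\label{eq:monomial}
E_{j_1}\cdots E_{j_k}u_w\geq0\qquad\text{for all }j_1,\ldots,j_k\in\widehat I\text{ and }w\in\widehat W.
\end{equation}

\subsection{Schur polynomials in the global basis}
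For integers $\nu_1\geq\cdots\geq\nu_m$, possibly negative, the Schur Laurent polynomial is
\[
s_\nu(z_1,\ldots,z_m)=\det\big(z_k^{\nu_l+m-l}\big)\Big/\prod_{k<l}(z_k-z_l).
\]

\begin{theorem}[{\cite[\S5]{Ka02}, \cite{Be,Na}, \cite[\S\S4--5]{BN}}]\label{thm:BN}
Let $i\in I$.
\begin{enumerate}[(a)]
\item The classical parts of the weights of $M(\varpi_i)$ lie in the convex hull of $W\omega_i$. There is an automorphism $\zeta$ of $M(\varpi_i)$ of weight $\delta$, commuting with $L\fg$, such that the elements of $B(\varpi_i)$ of classical weight $\omega_i$ are the vectors $\zeta^ku$ for $k\in\ZZ$.
\item For $m\geq1$ there is a homomorphism of $\widehat\fg$-modules
\[
\Phi_m:M(m\varpi_i)\to M(\varpi_i)^{\otimes m},\qquad u\mapsto u^{\otimes m}.
\]
It sends each element of $B(m\varpi_i)$ of classical weight $m\omega_i$ to $s_\nu(\zeta_1,\ldots,\zeta_m)u^{\otimes m}$ for some $\nu$. Here $\zeta_k$ denotes $\zeta$ acting on the $k$th factor.
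\end{enumerate}
\end{theorem}

The references state these results over the quantum group, and we have specialized them at $q=1$.

\section{Real zeros and spectral radii}\label{sec:analysis}

\subsection{Schur positivity}
We will use three properties of a function $p\in\cP$. Its Laurent coefficients are nonnegative. It is either identically zero or has no zeros off $(-\infty,0]$. For each $r>0$, the quantity $|p(re^{\sqrt{-1}\phi})|$ is nonincreasing in $\phi\in[0,\pi]$. These are clear for the Laurent polynomials defining $\cP$, and they pass to limits, the second by Hurwitz's theorem.

\begin{proposition}\label{prop:schur}
Let $p\in\RR[z,z^{-1}]$. If $p(z_1)\cdots p(z_m)$ is a nonnegative combination of Schur Laurent polynomials for every $m\geq1$, then $p\in\cP$.
\end{proposition}

\begin{proof}
Assume $p\neq0$. The case $m=1$ says that $p$ has nonnegative coefficients. Multiplying $p$ by $az^d$ with $a>0$ preserves the hypothesis, so we may assume $p=1+a_1z+\cdots+a_nz^n$. Put $a_0=1$, and $a_k=0$ for $k<0$ or $k>n$.

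The coefficient of $s_\nu$ in $p(z_1)\cdots p(z_m)$ is the coefficient of $\prod_kz_k^{\nu_k+m-k}$ in
\[
\prod_{k<l}(z_k-z_l)\prod_kp(z_k)=\det\big(z_k^{m-l}p(z_k)\big),
\]
which is $\det(a_{\nu_k-k+l})$. By the Jacobi--Trudi identity, the specialization $h_k\mapsto a_k$ of the ring of symmetric functions is therefore nonnegative on all Schur functions. By the Littlewood--Richardson rule it is nonnegative on all skew Schur functions. Hence every minor of the Toeplitz matrix $(a_{l-k})_{k,l\geq0}$ is nonnegative. The theorem of Aissen, Schoenberg and Whitney \cite{ASW} says that such a polynomial has only negative real zeros.
\end{proof}

\subsection{Harmonicity of the spectral radius}

\begin{proposition}\label{prop:harmonic}
Let $V$ be a finite-dimensional complex vector space, let $D\subset\CC$ be a domain, and let $A:D\to GL(V)$ be holomorphic. Let $p:\RR^n\to V$ and $p^*:\RR^n\to V^*$ be polynomial maps whose values on $[0,1]^n$ span $V$ and $V^*$. Suppose that for all $N\geq1$ and $s,s'\in[0,1]^n$, the function
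\[
z\mapsto\langle p^*(s),A(z)^Np(s')\rangle
\]
vanishes either everywhere or nowhere on $D$. Then the logarithm $\ell(z)$ of the spectral radius of $A(z)$ is harmonic on $D$.
\end{proposition}

\begin{proof}
For $B\in\End(V)$ let $P_B(s,s')=\langle p^*(s),Bp(s')\rangle$. The map $B\mapsto P_B$ is linear and injective, and its values are polynomials of bounded degree. Define
\[
\ell_N(z)=\frac1N\int_{[0,1]^{2n}}\log\big|P_{A(z)^N}(s,s')\big|\,ds\,ds'.
\]
Fix an operator norm on $\End(V)$. Lemma \ref{lem:integral} below gives a constant $C$, independent of $N$ and $z$, such that
\[
\Big|\ell_N(z)-\frac1N\log\|A(z)^N\|\Big|\leq\frac CN.
\]
Thus $\ell_N\to\ell$ pointwise, by Gelfand's formula. The $\ell_N$ are locally uniformly bounded, since $\frac1N\log\|A^N\|$ lies between $-\log\|A^{-1}\|$ and $\log\|A\|$.

Fix $N$ and $z_0\in D$. The polynomial $P_{A(z_0)^N}$ is nonzero, so for almost every $(s,s')$ the function in the statement does not vanish at $z_0$. For these $(s,s')$ the integrand defining $\ell_N$ is harmonic in $z$. The integrand is also locally bounded above, uniformly in $(s,s')$. Fubini's theorem now shows that $\ell_N$ has the mean value property on closed discs in $D$. By dominated convergence so does $\ell$, and $\ell$ is continuous.
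\end{proof}

It remains to establish the estimate just used. Let $\|P\|$ denote the largest absolute value of a coefficient of a polynomial $P$.

\begin{lemma}\label{lem:integral}
Given $n$ and $d$, there is a constant $C$ such that every nonzero $P\in\CC[s_1,\ldots,s_n]$ of degree at most $d$ satisfies
\[
\Big|\int_{[0,1]^n}\log|P|\,ds-\log\|P\|\Big|\leq C.
\]
\end{lemma}

\begin{proof}
The upper bound on the integral is immediate. For the lower bound, the function
\[
a\mapsto\int_0^1\log|s-a|\,ds-\log(1+|a|)
\]
is continuous on $\CC$ and tends to $0$ at infinity, so it is bounded below by some $-C_0\leq0$. Each coefficient of $c\prod_k(s-a_k)$ has absolute value at most $|c|\prod_k(1+|a_k|)$. This proves the lower bound for $n=1$, with constant $dC_0$.

In general write $P=\sum_kP_k(s_1,\ldots,s_{n-1})s_n^k$ and choose $k$ with $\|P_k\|=\|P\|$. The case $n=1$ gives $\int_0^1\log|P|\,ds_n\geq\log|P_k|-dC_0$, and we conclude by induction on $n$.
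\end{proof}

\section{Totally nonnegative loops}\label{sec:proof}
We return to the notation of Section \ref{sec:statement}. The proof of Theorem \ref{thm:main} has five steps, each given its own subsection. In the first two, $G$ is simply laced.
\begin{enumerate}
\item A word sends the generator of an extremal weight module to a nonnegative vector.
\item The principal minors $\Delta_i$ have real zeros.
\item The same holds for all generalized minors and in all types, and the signs alternate.
\item The function $\mu_g$ is harmonic off the real axis.
\item Its values there lie in the open Weyl chamber, unless $g$ is isospectral.
\end{enumerate}
Step 2 is the heart of the argument, and it is the only place where we need Theorem \ref{thm:BN}(b).

\subsection{Step 1: Positivity in extremal weight modules}
A word $\bg$ acts on $M(\lambda)$: the letters $x_j(t)$ and $y_j(t)$ act by $\exp(tE_j)$ and $\exp(tF_j)$, and $T_{>0}$ acts through classical weights. Although \eqref{eq:monomial} involves only the $E_j$, it suffices to treat all words.

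\begin{lemma}\label{lem:positive}
For every word $\bg$ we have $\bg u\geq0$ in $M(\lambda)$. Moreover, if letters $x_{j_1},\ldots,x_{j_k}$ occur in $\bg$ in this order, then
\[
\bg u-\kappa E_{j_1}\cdots E_{j_k}u\geq0\qquad\text{for some }\kappa>0.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:normal}
\bg u=c\,X\,x_{l_1}(t_1)\cdots x_{l_p}(t_p)\,u_w
\end{equation}
for some $c>0$, $w\in\widehat W$ and $t_1,\ldots,t_p>0$, in such a way that
\begin{itemize}
\item $X$ is a product of $x$-letters with positive parameters, whose sequence of indices is that of the $x$-letters of $\bg$, and
\item $E_{l_1}^{(n_1)}\cdots E_{l_p}^{(n_p)}u_w=u$ for some $n_1,\ldots,n_p\geq0$.
\end{itemize}
This holds for the empty word, and we add letters on the left one at a time. An $x$-letter is absorbed into $X$. An element of $T_{>0}$ moves to the right, rescaling the parameters and $c$ by positive numbers. A letter $y_j(t)$ commutes with $x_l(s)$ for $l\neq j$, and
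\[
y_j(t)x_j(s)=x_j\Big(\frac s{1+st}\Big)\,\alpha_j^\vee\Big(\frac1{1+st}\Big)\,y_j\Big(\frac t{1+st}\Big).
\]
The middle factor acts as an element of $T_{>0}$, even when $j=0$, because the level is zero. So $y_j(t)$ also moves to the right, and it reaches $u_w$ as $y_j(t')$ with $t'>0$.

Let $n=\langle w\lambda,\alpha_j^\vee\rangle$. If $n\leq0$ then $y_j(t')u_w=u_w$. If $n>0$, Theorem \ref{thm:bases}(a) and the representation theory of $\mathfrak{sl}_2$ give $E_j^{(a)}u_{s_jw}=F_j^{(n-a)}u_w$ for $0\leq a\leq n$. Hence
\[
y_j(t')u_w=(t')^n\,x_j(1/t')\,u_{s_jw}\qquad\text{and}\qquad E_j^{(n)}u_{s_jw}=u_w.
\]
In both cases the claim persists.

Expanding the exponentials in \eqref{eq:normal} writes $\bg u$ as a finite combination, with positive coefficients, of monomials in the $E_j$ applied to $u_w$. Each term is nonnegative by \eqref{eq:monomial}. One of the terms is a positive multiple of
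\[
E_{j_1}\cdots E_{j_k}E_{l_1}^{(n_1)}\cdots E_{l_p}^{(n_p)}u_w=E_{j_1}\cdots E_{j_k}u.\qedhere
\]
\end{proof}

\subsection{Step 2: Real zeros of principal minors}
Fix $i\in I$. By Theorem \ref{thm:BN}(a), the component of $\bg u\in M(\varpi_i)$ of classical weight $\omega_i$ is $\tau_{\bg}(\zeta)u$ for a unique real Laurent polynomial $\tau_{\bg}$. The module $M(\varpi_i)$ is in general larger than $V(\omega_i)[z,z^{-1}]$, but it computes the same principal minor.

\begin{lemma}\label{lem:compare}
There is a nonzero real number $c_i$ such that
\[
(\alpha_i^\vee\otimes z)u=c_i\zeta u\qquad\text{and}\qquad\tau_{\bg}(\zeta)=\Delta_i(g(c_i\zeta))
\]
for every word $\bg$ with product $g$.
\end{lemma}

\begin{proof}
For a positive root $\alpha$, the weight $\omega_i+\alpha$ lies outside the convex hull of $W\omega_i$. So do $\omega_i-2\alpha_i$ and $\omega_i-\alpha_j$ for $j\neq i$, since they are reflections of $\omega_i+\alpha_i$ and $\omega_i+\alpha_j$. Hence $u$ is killed by $\fn^+[z,z^{-1}]$, by $f_j\otimes z^k$ for $j\neq i$, and by $(f_i\otimes z^k)(f_i\otimes z^l)$. It follows that $(\alpha_j^\vee\otimes z^k)u=0$ for $j\neq i$.

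Write $(\alpha_i^\vee\otimes z^k)u=H_k(\zeta)u$. Then
\[
0=e_i^2(f_i\otimes z^k)(f_i\otimes z^l)u=2(H_kH_l-H_{k+l})u.
\]
Since $H_0=1$, the element $H_1$ is invertible and $H_k=H_1^k$ for all $k\in\ZZ$. Comparing weights gives $H_1=c_i\zeta$ with $c_i\in\RR\setminus\{0\}$. Thus $\fa[z,z^{-1}]$ acts on $\RR[\zeta^{\pm1}]u$ just as it acts on $\RR[z^{\pm1}]v_i\subset V(\omega_i)[z,z^{-1}]$, under the substitution $z=c_i\zeta$.

In both modules the generating vector is killed by $\fn^+[z,z^{-1}]$, and the image of $\fn^-[z,z^{-1}]$ has no component of classical weight $\omega_i$. By the Poincar\'e--Birkhoff--Witt theorem, the $\omega_i$-components of $Zu$ and $Zv_i$ therefore correspond for every $Z\in U(L\fg)$. Moving the torus letters of $\bg$ to the right and expanding the exponentials proves the lemma.
\end{proof}

Define $\epsilon_i$ to be the sign of $c_i$.

\begin{proposition}\label{prop:principal}
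For every $g\in\cG$, the function $\Delta_i(g(\epsilon_iz))$ belongs to $\cP$.
\end{proposition}

\begin{proof}
Choose a word $\bg$ with product $g$, and let $m\geq1$. By Lemma \ref{lem:positive}, in $M(m\varpi_i)$ we have
\[
\bg u=\sum_{b\in B(m\varpi_i)}a_b\,b\qquad\text{with all }a_b\geq0.
\]
Apply $\Phi_m$ and take components of classical weight $m\omega_i$. The left side maps to $(\bg u)^{\otimes m}$, because each letter acts diagonally on a tensor product. Since $\omega_i$ is a vertex of the convex hull of $W\omega_i$, the component in question is
\[
\tau_{\bg}(\zeta_1)\cdots\tau_{\bg}(\zeta_m)\,u^{\otimes m}.
\]
By Theorem \ref{thm:BN}(b), the right side gives a nonnegative combination of vectors $s_\nu(\zeta_1,\ldots,\zeta_m)u^{\otimes m}$. So $\tau_{\bg}\in\cP$ by Proposition \ref{prop:schur}. The class $\cP$ is preserved by positive rescaling of the variable, and we conclude by Lemma \ref{lem:compare}.
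\end{proof}

\subsection{Step 3: General minors, signs and folding}

\begin{lemma}\label{lem:all-minors}
For any $G$, fix $i\in I$ and a sign $\epsilon_i$ such that $\Delta_i(g(\epsilon_iz))\in\cP$ for all $g\in\cG$. Then $\Delta_{\gamma,\gamma'}(g(\epsilon_iz))\in\cP$ for all $g\in\overline{\cG}$ and $\gamma,\gamma'\in W\omega_i$.
\end{lemma}

\begin{proof}
If $j\in I$ and $n=\langle\gamma,\alpha_j^\vee\rangle\geq0$, then $t^{-n}y_j(t)v_\gamma\to v_{s_j\gamma}$ as $t\to\infty$. Since $x_j(t)$ is adjoint to $y_j(t)$, we obtain
\[
\Delta_{s_j\gamma,\gamma'}(g)=\lim_{t\to\infty}t^{-n}\Delta_{\gamma,\gamma'}(x_j(t)g),\qquad
\Delta_{\gamma',s_j\gamma}(g)=\lim_{t\to\infty}t^{-n}\Delta_{\gamma',\gamma}(gy_j(t)),
\]
locally uniformly in $z$. Every element of $W\omega_i$ is reached from $\omega_i$ by such steps. As $\cP$ is closed under positive multiples and limits, the lemma follows for $g\in\cG$, and then for $g\in\overline{\cG}$.
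\end{proof}

\begin{lemma}\label{lem:signs}
If $G$ is simply laced and $i,j\in I$ are adjacent, then $\epsilon_j=-\epsilon_i$.
\end{lemma}

\begin{proof}
Let $X=x_{k_1}(t_1)\cdots x_{k_p}(t_p)$ with all $k_a\in I$ and $t_a>0$, and consider $g=Xx_0(1)$. Put $Y=\Ad(X)f_\theta$. Since $X$ fixes highest weight vectors,
\[
gv_l=v_l+zYv_l+O(z^2)\qquad\text{for }l\in I.
\]
Let $\eta\,[f_j,f_i]$ be the component of $Y$ in the root space of $-\alpha_i-\alpha_j$. As a polynomial in the $t_a$, the element $Y$ has as coefficients the nonzero multiples of $(\ad e_{k_1})^{n_1}\cdots(\ad e_{k_p})^{n_p}f_\theta$ that occur in the expansion. These span $\fg$ for a suitable sequence $k_1,\ldots,k_p$, because $f_\theta$ is a lowest weight vector. So we may choose $X$ with $\eta\neq0$.

We have
\[
[f_j,f_i]v_i=f_jf_iv_i=v_{s_js_i\omega_i}\qquad\text{and}\qquad[f_j,f_i]v_j=-f_if_jv_j=-v_{s_is_j\omega_j},
\]
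and both extremal vectors have square length $1$. Hence the coefficient of $z$ is $\eta$ in $\Delta_{s_js_i\omega_i,\omega_i}(g)$, and it is $-\eta$ in $\Delta_{s_is_j\omega_j,\omega_j}(g)$. Proposition \ref{prop:principal} and Lemma \ref{lem:all-minors} give $\epsilon_i\eta\geq0$ and $-\epsilon_j\eta\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The simply laced case is now complete. Otherwise $G$ is the fixed subgroup of a pinned automorphism $\sigma$ of a simply connected group $\widetilde G$ of type $A_{2n-1}$, $D_{n}$ or $E_6$. The set $I$ is the set of $\sigma$-orbits of nodes of $\widetilde G$, and no orbit contains adjacent nodes. For $i\in I$ we have
\[
x_i(t)=\prod_{k\in i}\widetilde x_k(t),\qquad y_i(t)=\prod_{k\in i}\widetilde y_k(t),\qquad\alpha_i^\vee=\sum_{k\in i}\widetilde\alpha_k^\vee.
\]
In these types $\sigma$ fixes the highest and lowest root vectors, so we may take $\widetilde e_0=e_0$ and $\widetilde f_0=f_0$. Thus $\cG\subset\widetilde\cG$.

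For $k\in i$ the weight $\widetilde\omega_k$ restricts to $\omega_i$, so $\widetilde\Delta_k$ restricts to $\Delta_i$. The signs $\widetilde\epsilon_k$ form a proper two-coloring of a tree on which $\sigma$ acts with a fixed node. They are therefore constant on orbits, and $\epsilon_i=\widetilde\epsilon_k$ defines alternating signs on $I$. Now apply Proposition \ref{prop:principal} to $\widetilde G$ and Lemma \ref{lem:all-minors} to $G$.
\end{proof}

\subsection{Step 4: Harmonicity}
From now on $G$ is arbitrary. Fix $g\in\overline{\cG}$ and write $\ell_i=\omega_i(\mu_g)$. This function is continuous and nonnegative on $\CC^*$. It is subharmonic there, being the decreasing limit of the functions $2^{-n}\log\|g(z)^{2^n}\|$, where we use an operator norm on $V(\omega_i)$. It is invariant under $z\mapsto\bar z$, because $g$ is real.

\begin{proposition}\label{prop:ell}
The function $\ell_i$ is harmonic on $D_i$. For each $r>0$, the quantity $\ell_i(\epsilon_ire^{\sqrt{-1}\phi})$ is nonincreasing in $\phi\in[0,\pi]$.
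\end{proposition}

\begin{proof}
Choose $j_1,\ldots,j_n\in I$ such that the vectors $f_{j_1}^{a_1}\cdots f_{j_n}^{a_n}v_i$ span $V(\omega_i)$. Then the values of the polynomial map
\[
p(s)=y_{j_1}(s_1)\cdots y_{j_n}(s_n)v_i
\]
on $[0,1]^n$ span $V(\omega_i)$. For $s,s'\in[0,1]^n$ we have
\begin{equation}\label{eq:coefficient}
\big(p(s),g^Np(s')\big)=\Delta_i\big(x_{j_n}(s_n)\cdots x_{j_1}(s_1)\,g^N\,y_{j_1}(s'_1)\cdots y_{j_n}(s'_n)\big).
\end{equation}
The argument of $\Delta_i$ belongs to $\overline{\cG}$. By Theorem \ref{thm:main}(a), the function \eqref{eq:coefficient} lies in $\cP$ after replacing $z$ by $\epsilon_iz$. In particular it vanishes everywhere or nowhere on $D_i$, and Proposition \ref{prop:harmonic} gives the first assertion.

For the second, note that $B\mapsto\max_{s,s'\in[0,1]^n}|(p(s),Bp(s'))|$ is a norm on $\End(V(\omega_i))$. Its value at $g(\epsilon_ire^{\sqrt{-1}\phi})^N$ is a maximum of nonincreasing functions of $\phi$. Take logarithms, divide by $N$, and let $N\to\infty$.
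\end{proof}

This proves Theorem \ref{thm:main}(b).

\subsection{Step 5: Separation of eigenvalues}

\begin{lemma}\label{lem:liouville}
If some $\ell_i$ is harmonic on all of $\CC^*$, then $g$ is isospectral.
\end{lemma}

\begin{proof}
A nonnegative harmonic function on $\CC^*$ is constant, as one sees by composing it with $\exp:\CC\to\CC^*$. The weight $\omega_i$ is a combination of all the simple roots with strictly positive coefficients, and $\mu_g$ is dominant. Hence $\mu_g$ is bounded. Every character of $G$, evaluated at $g(z)$, is then a bounded holomorphic function on $\CC^*$, and so is constant. Characters separate semisimple conjugacy classes.
\end{proof}

\begin{lemma}\label{lem:strict}
If $g$ is not isospectral, then $\epsilon_i\ell_i(re^{\sqrt{-1}\phi})$ is strictly decreasing in $\phi\in[0,\pi]$, for every $i$ and every $r>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:ell} and invariance under conjugation, $\epsilon_i\,\partial\ell_i/\partial\phi$ is a nonpositive harmonic function of $(\log r,\phi)$ in the strip $0<\phi<\pi$. It is therefore negative everywhere or zero everywhere. In the second case $\ell_i$ depends only on $|z|$. Being harmonic on $D_i$, it is then harmonic on $\CC^*$, contrary to Lemma \ref{lem:liouville}.
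\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Put $m_j=-\langle\alpha_i,\alpha_j^\vee\rangle$, which is positive when $j$ is adjacent to $i$. Then
\[
\alpha_i(\mu_g)=2\ell_i-\sum_{j\text{ adjacent to }i}m_j\ell_j.
\]
On $D_i$ the first term is harmonic and each $\ell_j$ is subharmonic. So $\alpha_i(\mu_g)$ is a nonnegative superharmonic function on the connected set $D_i$. If it vanishes at one point then it vanishes on $D_i$, and by continuity on $\CC^*$.

In that case $2\ell_i=\sum_jm_j\ell_j$. The left side is harmonic on $D_i$. The right side is harmonic on $-D_i$, because $\epsilon_j=-\epsilon_i$ for each $j$ in the sum. These two open sets cover $\CC^*$, so $g$ is isospectral by Lemma \ref{lem:liouville}. This proves the first assertion, and the second follows since $\bigcap_iD_i\supset\CC\setminus\RR$.

Finally, let $(z,t)\in\cC_g$ with $\operatorname{Im}z>0$. The point $\Log(z,t)$ determines $|z|$ and $\mu_g(z)$, and so determines $z$ by Lemma \ref{lem:strict}. It therefore determines the orbit $Wt$. Since $\log|t|$ has trivial stabilizer in $W$, it also determines $t$ within this orbit.
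\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
We may assume that $G$ is simply laced. Indeed, the embedding in Step 3 preserves the hypothesis, and a loop that is isospectral in $G$ is isospectral in $\widetilde G$.

Fix $i\in I$. The element $\alpha_i^\vee\otimes z$ lies in the Lie algebra generated by the $E_j$, and it does not kill $u\in M(\varpi_i)$ by Lemma \ref{lem:compare}. So some monomial $E=E_{j_1}\cdots E_{j_p}$ of weight $\delta$ satisfies $Eu\neq0$. By \eqref{eq:monomial} we have $Eu=a\zeta u$ with $a>0$, and hence $E^ku=a^k\zeta^ku$.

Let $\bg$ be the given word. Its $kp$-fold repetition contains the sequence $x_{j_1},\ldots,x_{j_p}$ repeated $k$ times. Lemmas \ref{lem:positive} and \ref{lem:compare} show that $z^k$ has nonzero coefficient in $\Delta_i(g^{kp})$. The degrees of the entries of the powers of $g$ on $V(\omega_i)$ are thus unbounded. If $g$ were isospectral, its characteristic polynomial on $V(\omega_i)$ would have constant coefficients, and the Cayley--Hamilton theorem would bound these degrees.
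\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
The discriminant does not vanish at a loxodromic element, so the first statement follows from parts (c) and (d) of the theorem.

For the second, $\exp L$ belongs to $\overline{\cG}$ by Remark \ref{rmk:ode}. Let $\rho^\vee$ be the half-sum of the positive coroots and let $\mathsf h$ be the Coxeter number. As $z\to+\infty$,
\[
z^{-1/\mathsf h}\Ad\big(z^{\rho^\vee/\mathsf h}\big)L(z)\longrightarrow a_0f_\theta+\sum_{i\in I}a_ie_i.
\]
The limit is regular semisimple by Kostant's theorem on cyclic elements \cite{Ko}, so the eigenvalues of $\ad L(z)$ are unbounded. If $\exp L$ were isospectral, these eigenvalues would lie in a fixed discrete set, and so would be constant by continuity. Hence $\exp L(z)$ is loxodromic for $z\notin\RR$. No root can then vanish on the semisimple part of $L(z)$, after conjugating it into the Lie algebra of $T$. That is, $L(z)$ is regular semisimple.
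\end{proof}

\appendix

\section{Comparison with Harnack curves}\label{sec:appendix}

\subsection{The amoeba condition}
Mikhalkin and Rullg{\aa}rd \cite{MR} characterize possibly singular Harnack curves by the property that the amoeba map is at most two-to-one, and this is the property that underlies the maximality theorem of \cite{KOS}. We check that our results recover it when $G=SL_n$. This explains why we regard Theorem \ref{thm:main}(c) as the form that maximality takes in other types.

\begin{proposition}
Let $G=SL_n$ with $n\geq2$, and let $g\in\cG$ be a loop that is not isospectral. Then the map $(z,w)\mapsto(\log|z|,\log|w|)$ is at most two-to-one on the curve $\det(w-g(z))=0$ in $(\CC^*)^2$.
\end{proposition}

\begin{proof}
Put $\ell_0=\ell_n=0$, and extend the signs $\epsilon_k$ alternately to $k=0$ and $k=n$. In decreasing order, the logarithms of the absolute values of the eigenvalues of $g(z)$ are $\lambda_k=\ell_k-\ell_{k-1}$ for $1\leq k\leq n$.

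Fix $r>0$ and let $z=re^{\sqrt{-1}\phi}$ with $\phi\in[0,\pi]$. By Lemma \ref{lem:strict}, the function
\[
\epsilon_k\lambda_k=\epsilon_k\ell_k+\epsilon_{k-1}\ell_{k-1}
\]
is strictly decreasing in $\phi$. So $\lambda_k$ maps $[0,\pi]$ bijectively onto an interval $J_k$ of positive length. The functions $\lambda_k$ and $\lambda_{k+1}$ move in opposite directions. The minimum of the first and the maximum of the second are therefore attained at the same real value of $z$, where $\lambda_k\geq\lambda_{k+1}$. Consequently only consecutive intervals can meet, and then only at a common endpoint.

If $y$ lies in exactly one $J_k$, the fiber over $(\log r,y)$ consists of one point and its complex conjugate. If $y$ lies in two of the intervals, the fiber consists of one real value of $z$ together with at most two eigenvalues $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aissen, I.~J. Schoenberg, and A.~M. Whitney. On the generating functions of totally positive sequences. I. \emph{J. Analyse Math.}, 2:93--103, 1952.

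\bibitem{Be} J.~Beck. Crystal structure of level zero extremal weight modules. \emph{Lett. Math. Phys.}, 61:221--229, 2002.

\bibitem{BN} J.~Beck and H.~Nakajima. Crystal bases and two-sided cells of quantum affine algebras. \emph{Duke Math. J.}, 123:335--402, 2004.

\bibitem{BKW} S.~Beraha, J.~Kahane, and N.~J. Weiss. Limits of zeroes of recursively defined polynomials. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 72:4209, 1975.

\bibitem{FM} V.~V. Fock and A.~Marshakov. Loop groups, clusters, dimers and integrable systems. In \emph{Geometry and Quantization of Moduli Spaces}, pages 1--65. Birkh\"auser, 2016.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky. Double Bruhat cells and total positivity. \emph{J. Amer. Math. Soc.}, 12:335--380, 1999.

\bibitem{GK} F.~R. Gantmacher and M.~G. Krein. \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, revised edition, 2002.

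\bibitem{GoK} A.~B. Goncharov and R.~Kenyon. Dimers and cluster integrable systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:747--813, 2013.

\bibitem{Kac} V.~G. Kac. \emph{Infinite Dimensional Lie Algebras}. Cambridge University Press, third edition, 1990.

\bibitem{Ka94} M.~Kashiwara. Crystal bases of modified quantized enveloping algebra. \emph{Duke Math. J.}, 73:383--413, 1994.

\bibitem{Ka02} M.~Kashiwara. On level-zero representations of quantized affine algebras. \emph{Duke Math. J.}, 112:117--175, 2002.

\bibitem{KO} R.~Kenyon and A.~Okounkov. Planar dimers and Harnack curves. \emph{Duke Math. J.}, 131:499--524, 2006.

\bibitem{KOS} R.~Kenyon, A.~Okounkov, and S.~Sheffield. Dimers and amoebae. \emph{Ann. of Math.}, 163:1019--1056, 2006.

\bibitem{Ko} B.~Kostant. The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group. \emph{Amer. J. Math.}, 81:973--1032, 1959.

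\bibitem{LP} T.~Lam and P.~Pylyavskyy. Total positivity in loop groups, I: Whirls and curls. \emph{Adv. Math.}, 230:1222--1271, 2012.

\bibitem{Lu93} G.~Lusztig. \emph{Introduction to Quantum Groups}. Birkh\"auser, 1993.

\bibitem{Lu94} G.~Lusztig. Total positivity in reductive groups. In \emph{Lie Theory and Geometry}, volume 123 of \emph{Progr. Math.}, pages 531--568. Birkh\"auser, 1994.

\bibitem{MRV} D.~Masoero, A.~Raimondo, and D.~Valeri. Bethe Ansatz and the spectral theory of affine Lie algebra-valued connections I. The simply-laced case. \emph{Comm. Math. Phys.}, 344:719--750, 2016.

\bibitem{MR} G.~Mikhalkin and H.~Rullg{\aa}rd. Amoebas of maximal area. \emph{Internat. Math. Res. Notices}, (9):441--451, 2001.

\bibitem{Na} H.~Nakajima. Extremal weight modules of quantum affine algebras. In \emph{Representation Theory of Algebraic Groups and Quantum Groups}, volume 40 of \emph{Adv. Stud. Pure Math.}, pages 343--369. Math. Soc. Japan, 2004.

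\bibitem{RSW} D.~Rupel, S.~Stella, and H.~Williams. Affine cluster monomials are generalized minors. \emph{Compos. Math.}, 155:1301--1326, 2019.

\bibitem{So} A.~D. Sokal. Chromatic roots are dense in the whole complex plane. \emph{Combin. Probab. Comput.}, 13:221--261, 2004.

\bibitem{St} R.~P. Stanley. Graph colorings and related symmetric functions: ideas and applications. \emph{Discrete Math.}, 193:267--286, 1998.

\bibitem{Th} E.~Thoma. Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. \emph{Math. Z.}, 85:40--61, 1964.

\bibitem{Wi} H.~Williams. Double Bruhat cells in Kac--Moody groups and integrable systems. \emph{Lett. Math. Phys.}, 103:389--419, 2013.

\end{thebibliography}

\end{document}
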